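\documentclass{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathrm M}
\newcommand{\be}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title{Tautological bundles of matroids, one weight at a time}
\author{Claude}
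\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur determined the cohomologies of the exterior powers of the tautological bundles of a realization of a matroid, and of the symmetric powers of the tautological quotient bundle. We give a short proof of these results in arbitrary characteristic. The torus weights of the exterior powers are $0/1$-vectors, and this alone allows each weight space of their cohomology to be computed on a single affine chart.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of any characteristic, a nonempty set $E=\{1,\dots,n\}$, and a subspace $L\subseteq\kk^E$ of dimension $r$. Write $\eps_1,\dots,\eps_n$ for the coordinate vectors of $\kk^E$. For $S\subseteq E$, let $\rk(S)$ be the dimension of the projection of $L$ to $\kk^S$. This is the rank function of the \emph{matroid} $\M$ of $L$. Thus $S$ contains a basis of $\M$ exactly when $\rk(S)=r$, and $e\in E$ is a \emph{coloop} exactly when $\eps_e\in L$. We denote the set of coloops by $C$.

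The torus $T=(\kk^*)^E$ acts on the \emph{permutohedral variety} $X_E$, a toric compactification of $\PP T=T/\kk^*$ recalled in Section~\ref{sec:perm}. We make $\cO^{\oplus E}=X_E\times\kk^E$ an equivariant bundle by letting $t\in T$ act on $\kk^E$ as multiplication by $t^{-1}$. The following bundles are due to Berget, Eur, Spink, and Tseng \cite{BEST23}.

\begin{defn}
The \emph{tautological subbundle} $\cS_L\subseteq\cO^{\oplus E}$ is the subbundle having fiber $t^{-1}L$ at the image in $\PP T$ of each $t\in T$. The \emph{tautological quotient bundle} is $\cQ_L=\cO^{\oplus E}/\cS_L$.
\end{defn}

Our purpose is to give a simple proof of the main results of Eur \cite[Theorems 1.2 and 1.3]{Eur24}.

\begin{thm}\label{thm:ext}
For $i>0$ and $p\geq0$, both $H^i(\bwedge^p\cS_L)$ and $H^i(\bwedge^p\cQ_L)$ are zero. Moreover,
\[
\sum_{p\geq0}\dim H^0(\bwedge^p\cS_L)\,u^p=(1+u)^{|C|}
\quad\text{and}\quad
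\sum_{p\geq0}\dim H^0(\bwedge^p\cQ_L)\,u^p=\sum_{\substack{S\subseteq E\\ \rk(S)=r}}u^{n-|S|}.
\]
\end{thm}

\begin{thm}\label{thm:sym}
For $i>0$ and $p\geq0$, the group $H^i(\Sym^p\cQ_L)$ is zero. Moreover,
\[
\sum_{p\geq0}\dim H^0(\Sym^p\cQ_L)\,u^p=(1-u)^{-(n-|C|)}.
\]
\end{thm}

We deduce both from a statement in which no matroid appears. The variety $X_E$ is covered by $T$-stable affine spaces $U_\sigma$, one for each ordering $\sigma$ of $E$, which we call \emph{charts}. A section $s$ of an equivariant vector bundle $\cE$ over a $T$-stable open set has \emph{weight} $m\in\ZZ^E$ if $s(t\cdot x)=t^m\,(t\cdot s(x))$ for all $t$ and $x$. For example, the function $t_a/t_b$ has weight $\be_a-\be_b$, and the constant section $\eps_a$ has weight $\be_a$. Here the $\be_a$ are the standard basis of $\ZZ^E$, and we put $\be_S=\sum_{a\in S}\be_a$.

A \emph{frame} of $\cE$ on $U_\sigma$ is an $\cO(U_\sigma)$-basis of $\cE(U_\sigma)$ consisting of weight vectors. \v Cech complexes of $T$-stable affine covers are graded by weight, and hence so are cohomology groups and Mayer--Vietoris sequences. A subscript $m$ denotes the part of weight $m$.

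\begin{thm}\label{thm:cube}
Let $\cE$ be a $T$-equivariant vector bundle on $X_E$ that has, on every chart, a frame with weights in $\{0,1\}^E$. Then $H^i(\cE)=0$ for all $i>0$. If $m\in\ZZ^E$, and $\pi$ is any ordering that lists the set $\{e: m_e\leq0\}$ first, then $\dim H^0(\cE)_m$ is the number of elements of weight $m$ in the frame on $U_\pi$.
\end{thm}

Row reduction supplies frames for the tautological bundles.

\begin{prop}\label{prop:frames}
For each ordering $\sigma$ there is an $r$-element set $B\subseteq E$ such that, on $U_\sigma$, the bundle $\cS_L$ has a frame with weights $(\be_b)_{b\in B}$ and $\cQ_L$ has a frame with weights $(\be_e)_{e\notin B}$. It satisfies $|B\cap S|=\rk(S)$ for every initial segment $S$ of $\sigma$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:ext} and \ref{thm:sym}, given Theorem~\ref{thm:cube} and Proposition~\ref{prop:frames}]
Consider $\cE=\bwedge^p\cS_L\otimes\bwedge^q\cQ_L$. On each chart it has a frame with one element of weight $\be_{I\cup J}$ for each $p$-subset $I\subseteq B$ and $q$-subset $J\subseteq E\setminus B$. By Theorem~\ref{thm:cube}, it has no higher cohomology, and each weight of $H^0(\cE)$ is $\be_{E\setminus S}$ for some $S\subseteq E$. To find the multiplicity of this weight, order $E$ with $S$ first. The equation $I\cup J=E\setminus S$ determines $I$ and $J$, and gives $|I|=|B\setminus S|=r-\rk(S)$. Therefore
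\begin{equation}\label{eq:count}
\dim H^0(\bwedge^p\cS_L\otimes\bwedge^q\cQ_L)=\#\{S\subseteq E: r-\rk(S)=p\text{ and }n-|S|=p+q\}.
\end{equation}
The case $p=0$ is the formula for $\cQ_L$. For the case $q=0$, observe that $r-\rk(S)=\dim(L\cap\kk^{E\setminus S})$, which equals $n-|S|$ if and only if $E\setminus S\subseteq C$. The count is then $\binom{|C|}{p}$, and Theorem~\ref{thm:ext} is proved.

In particular $H^0(\cS_L)=\kk^C$, since the constant sections $\eps_e$ with $e\in C$ lie in $\cS_L$ and the dimensions agree. Now take the Koszul complex
\begin{equation}\label{eq:koszul}
0\to\bwedge^p\cS_L\to\cdots\to\cS_L\otimes\Sym^{p-1}\kk^E\to\cO\otimes\Sym^p\kk^E\to\Sym^p\cQ_L\to0.
\end{equation}
It is exact in every characteristic, because locally it is the degree $p$ part of the Koszul resolution on a subset of the variables of a polynomial ring. By Theorem~\ref{thm:ext}, the terms $\bwedge^j\cS_L\otimes\Sym^{p-j}\kk^E$ have no higher cohomology. Splitting \eqref{eq:koszul} into short exact sequences from the left, we see that $\Sym^p\cQ_L$ has none either, and that \eqref{eq:koszul} stays exact on global sections. Hence
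\[
H^0(\Sym^p\cQ_L)=\operatorname{coker}\big(\kk^C\otimes\Sym^{p-1}\kk^E\to\Sym^p\kk^E\big)=\Sym^p(\kk^E/\kk^C),
\]
which gives Theorem~\ref{thm:sym}.
\end{proof}

\subsection*{Previous works}
The proof in \cite{Eur24} is an induction on $n$. It pushes the bundles forward along a map $X_E\to X_{E\setminus n}$, using an analysis of their restrictions to the fibers and Grauert's theorem. Liu \cite[Section 3]{Liu25} pointed out that this identifies only the fibers of the direct images. Liu completed the induction by means of auxiliary bundles and comparison maps, and extended the vanishing to $\bwedge^p\cS_L\otimes\bwedge^q\cQ_L$ \cite[Theorem B]{Liu25}. The argument above recovers that extension too. It needs no direct images, base change, or deletion-contraction recursion.

In characteristic zero, Berget and Fink \cite{BF22} obtained vanishing for all Schur functors of $\cS_L^\vee$ in their study of the singularities of matrix orbit closures. A numerical analogue of vanishing, for the tautological tropical bundle of any matroid, is due to Chong and Kaveh \cite{CK26}.

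Our tools are classical. The weights in Proposition~\ref{prop:frames} were found in \cite[Section 3]{BEST23}, and Lemma~\ref{lem:shell} is the lexicographic shelling of the Boolean lattice \cite{Bjo80}. Lemma~\ref{lem:glue} is an elementary case of the weight estimates for local cohomology along attracting cells of a torus action. These appear in Kempf's Grothendieck--Cousin complex \cite{Kem78}, in Wu's treatment of Witten's holomorphic Morse inequalities \cite{Wu98}, and in Teleman's quantization theorem \cite{Tel00}. What we add is the observation that, for weights in $\{0,1\}^E$, one can choose a one-parameter subgroup \emph{separately for each $m$} so that only the open cell contributes. None of these works is used as an input to our proofs.

\subsection*{Organization}
Section~\ref{sec:perm} describes the charts and proves Proposition~\ref{prop:frames}. Section~\ref{sec:proof} proves Theorem~\ref{thm:cube}, which completes the proof of the main results. As a complement, Section~\ref{sec:delcont} recovers the pushforward formulas of \cite{Eur24} by the same method. Section~\ref{sec:ques} ends with a question.

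\section{Permutohedral varieties}\label{sec:perm}

Write an ordering of $E$ as a word $\sigma=\sigma_1\cdots\sigma_n$, with initial segments $\sigma[j]=\{\sigma_1,\dots,\sigma_j\}$. By definition, $X_E$ is the toric variety of the fan in $\RR^E/\RR\be_E$ that has one maximal cone for each $\sigma$, spanned by the images of $\be_{\sigma[1]},\dots,\be_{\sigma[n-1]}$. These vectors are a basis of $\ZZ^E/\ZZ\be_E$, with dual basis $\be_{\sigma_j}-\be_{\sigma_{j+1}}$. The chart of this cone is thus
\[
U_\sigma=\Spec\kk[x_1,\dots,x_{n-1}],\qquad x_j=t_{\sigma_j}/t_{\sigma_{j+1}}.
\]
Two maximal cones meet in the face spanned by their common rays, so in the coordinates of $U_\sigma$ we have
\begin{equation}\label{eq:overlap}
U_\sigma\cap U_\tau=\{x_j\neq0\text{ for all $j$ such that }\sigma[j]\neq\tau[j]\}.
\end{equation}
A \emph{descent} of $\sigma$ is an index $j$ with $\sigma_j>\sigma_{j+1}$. We compare words lexicographically.

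\begin{lem}\label{lem:shell}
The set $U_\sigma\cap\bigcup_{\tau<\sigma}U_\tau$ is the union of the sets $\{x_j\neq0\}$ over the descents $j$ of $\sigma$.
\end{lem}

\begin{proof}
If $j$ is a descent, exchanging $\sigma_j$ and $\sigma_{j+1}$ gives a word $\tau<\sigma$ with $U_\sigma\cap U_\tau=\{x_j\neq0\}$. Conversely, suppose that $\tau[j]=\sigma[j]$ at every descent $j$ of $\sigma$. Then $\tau$ arises by rearranging letters within the increasing runs of $\sigma$, so $\tau\geq\sigma$. Thus, for $\tau<\sigma$, equation \eqref{eq:overlap} puts $U_\sigma\cap U_\tau$ inside $\{x_j\neq0\}$ for some descent $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
Write $L$ as the row space of an $r\times n$ matrix in reduced row echelon form, with columns in the order $\sigma$. Let $B$ be the set of pivot columns. An initial segment $S$ contains exactly $\rk(S)$ pivots. The row with pivot $b$ is $\eps_b+\sum_e c_{be}\eps_e$, where $e$ runs over the elements of $E\setminus B$ that come after $b$. Multiplying this row by $t^{-1}$ and then by the scalar $t_b$ gives
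\begin{equation}\label{eq:frame}
s_b=\eps_b+\sum_e c_{be}\,\frac{t_b}{t_e}\,\eps_e .
\end{equation}
Each $t_b/t_e$ here is a product of coordinates $x_j$, so $s_b$ is regular on $U_\sigma$, and it has weight $\be_b$. The $s_b$ with $b\in B$ and the $\eps_e$ with $e\notin B$ together form a frame of $\cO^{\oplus E}$, since the change of basis is unitriangular. The subbundle spanned by the $s_b$ agrees with $\cS_L$ on the dense torus, hence on all of $U_\sigma$. The images of the $\eps_e$ with $e\notin B$ are then a frame of $\cQ_L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cube}}\label{sec:proof}

We build $X_E$ by attaching one chart at a time. The next lemma gives a condition under which attaching a chart does not change the cohomology in weight $m$. Given a linear function $\lambda\colon\ZZ^E\to\ZZ$, we say that an element of weight $w$ has \emph{$\lambda$-degree} $\lambda(w)$.

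\begin{lem}\label{lem:glue}
Fix $\lambda$ and $m$. Let $\cE$ be an equivariant vector bundle, $Y$ a union of charts, and $U$ a chart with coordinates $x_j$. Let $D$ be the set of $j$ for which $x_j$ has negative $\lambda$-degree. Assume that
\begin{enumerate}
\item $D$ is nonempty and $U\cap Y=\bigcup_{j\in D}\{x_j\neq0\}$, and
\item $\cE$ has a frame on $U$ whose elements have $\lambda$-degree at least $\lambda(m)$.
\end{enumerate}
Then the restriction $H^i(Y\cup U,\cE)_m\to H^i(Y,\cE)_m$ is an isomorphism for all $i$.
\end{lem}

\begin{proof}
Let $F$ be the $\kk$-span of the frame. The \v Cech complex of the cover of $U\cap Y$ in (1), augmented on the left by $\cE(U)$, is the tensor product over $\kk$
\[
F\otimes\bigotimes_{j\notin D}\kk[x_j]\otimes\bigotimes_{j\in D}\Big(\kk[x_j]\hookrightarrow\kk[x_j^{\pm1}]\Big).
\]
Its cohomology therefore has a basis of elements $s\,x^a$, with $s$ in the frame, $a_j\geq0$ for $j\notin D$, and $a_j<0$ for $j\in D$. Each factor $x_j^{a_j}$ has nonnegative $\lambda$-degree, and those with $j\in D$ have positive $\lambda$-degree. So $s\,x^a$ has $\lambda$-degree greater than $\lambda(m)$, and the augmented complex is exact in weight $m$. This says that $H^i(U,\cE)_m\to H^i(U\cap Y,\cE)_m$ is an isomorphism for all $i$. The lemma now follows from the Mayer--Vietoris sequence of $Y\cup U$.
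\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Fix $m$ and $\pi$, and relabel $E$ so that $\pi=12\cdots n$. For some $0\leq k\leq n$ we then have $m_e\leq0$ for $e\leq k$ and $m_e\geq1$ for $e>k$. Define $\lambda(\be_e)=k-e$. Every $w\in\{0,1\}^E$ satisfies
\begin{equation}\label{eq:key}
\lambda(w)-\lambda(m)=\sum_{e=1}^n(k-e)(w_e-m_e)\geq0,
\end{equation}
because both factors are nonnegative when $e\leq k$, and both are nonpositive when $e>k$.

Start with $U_\pi$ and attach the other charts $U_\sigma$ in lexicographic order. The coordinate $x_j$ of $U_\sigma$ has $\lambda$-degree $\sigma_{j+1}-\sigma_j$, so $D$ is the set of descents of $\sigma$, which is nonempty for $\sigma\neq\pi$. By Lemma~\ref{lem:shell} and \eqref{eq:key}, Lemma~\ref{lem:glue} applies at every step. We obtain
\[
H^i(X_E,\cE)_m\simeq H^i(U_\pi,\cE)_m\quad\text{for all $i$}.
\]
As $U_\pi$ is affine, this is zero for $i>0$. The space $H^0(U_\pi,\cE)$ has a basis of elements $s\,x^a$, with $s$ in the frame and all $a_j\geq0$. Every coordinate of $U_\pi$ has $\lambda$-degree $1$. By \eqref{eq:key}, such an element has weight $m$ if and only if $a=0$ and $s$ has weight $m$.
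\end{proof}

\section{Deletion and contraction}\label{sec:delcont}

Lemma~\ref{lem:glue} also gives the pushforward formulas \cite[Theorems 1.5 and 1.6]{Eur24}. Let $n\geq2$, and let $f\colon X_E\to X_{E\setminus n}$ be the toric map that forgets $t_n$. The \emph{contraction} $L/n$ is $L\cap\kk^{E\setminus n}$, and the \emph{deletion} $L\backslash n$ is the projection of $L$ to $\kk^{E\setminus n}$. They coincide when $n$ is a coloop, and also when $n$ is a \emph{loop}, meaning that $\rk(\{n\})=0$.

For an ordering $\tau$ of $E\setminus n$, we have $f^{-1}(U_\tau)=V_1\cup\dots\cup V_n$, where $V_k$ is the chart of the word obtained by inserting $n$ into $\tau$ as its $k$-th letter. The two extreme charts are
\[
V_1=U_\tau\times\Spec\kk[t_n/t_{\tau_1}]\quad\text{and}\quad V_n=U_\tau\times\Spec\kk[t_{\tau_{n-1}}/t_n].
\]
As $\tau$ varies, their zero sections glue to sections $\iota_0$ and $\iota_1$ of $f$, whose images are the divisors of the rays through $\be_n$ and $-\be_n$, respectively. Call the last coordinate of a weight its \emph{level}. Functions on $X_{E\setminus n}$ have level $0$, so $f_*\cE$, $\iota_0^*\cE$, and $\iota_1^*\cE$ are graded by level as $\cO$-modules. We indicate the level by a superscript.

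\begin{prop}\label{prop:push}
If $\cE$ is as in Theorem~\ref{thm:cube}, then $R^if_*\cE=0$ for $i>0$, and restriction of sections induces an isomorphism $f_*\cE\to(\iota_0^*\cE)^{(0)}\oplus(\iota_1^*\cE)^{(1)}$.
\end{prop}

\begin{proof}
The map is defined globally, so we may work over one chart $U_\tau$. Suppose that $m_n\leq0$, and take $\lambda(w)=w_n$. For $k\geq2$, the only coordinate of $V_k$ with negative $\lambda$-degree is $x_{k-1}$, and \eqref{eq:overlap} gives $V_k\cap(V_1\cup\dots\cup V_{k-1})=\{x_{k-1}\neq0\}$. By Lemma~\ref{lem:glue},
\[
H^i(f^{-1}(U_\tau),\cE)_m\simeq H^i(V_1,\cE)_m,
\]
which is zero for $i>0$. Since $t_n/t_{\tau_1}$ has level $1$, the part of $\cE(V_1)$ of level at most $0$ is the $\cO(U_\tau)$-span of the frame elements of level $0$. It restricts isomorphically to $(\iota_0^*\cE)^{(0)}(U_\tau)$.

For $m_n\geq1$, take $\lambda(w)=-w_n$ and attach the charts in the order $V_n,\dots,V_1$. The same reasoning gives the vanishing in these weights, and identifies the sections of level at least $1$ with $(\iota_1^*\cE)^{(1)}(U_\tau)$.
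\end{proof}

\begin{cor}
For $p\geq0$, the higher direct images under $f$ of $\bwedge^p\cS_L$, $\bwedge^p\cQ_L$, and $\Sym^p\cQ_L$ vanish, and one has the following direct images.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & n\in C & n\notin C\\ \hline
f_*\bwedge^p\cS_L & \bwedge^p(\cS_{L/n}\oplus\cO) & \bwedge^p\cS_{L/n}\\
f_*\bwedge^p\cQ_L & \bwedge^p\cQ_{L/n} & \bwedge^p\cQ_{L/n}\oplus\bwedge^{p-1}\cQ_{L\backslash n}\\
f_*\Sym^p\cS_L & \Sym^p(\cS_{L/n}\oplus\cO) & \Sym^p\cS_{L/n}\\
f_*\Sym^p\cQ_L & \Sym^p\cQ_{L/n} & \Sym^p(\cQ_{L/n}\oplus\cO)
\end{array}
\]
In particular, $f_*\bwedge^p\cQ_L\simeq\bwedge^p(\cQ_{L\backslash n}\oplus\cO)$ if $n$ is a loop.
\end{cor}

\begin{proof}
Restricting the frame \eqref{eq:frame} on $V_1$ or $V_n$ to the zero section removes the terms that involve $t_n$. What remains is the frame of $\cS_{L/n}$ or of $\cS_{L\backslash n}$, respectively, together with $\eps_n$ if $n$ is a pivot. Thus, inside $\cO^{\oplus E}$,
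\[
\iota_0^*\cS_L=\cS_{L/n}\oplus\begin{cases}0&\text{if $n$ is a loop}\\ \cO\eps_n&\text{otherwise,}\end{cases}
\qquad
\iota_1^*\cS_L=\cS_{L\backslash n}\oplus\begin{cases}\cO\eps_n&\text{if $n\in C$}\\ 0&\text{otherwise.}\end{cases}
\]
The first summands have level $0$, and $\eps_n$ has level $1$. Passing to quotients and exterior powers, Proposition~\ref{prop:push} gives all the claims about $\bwedge^p\cS_L$ and $\bwedge^p\cQ_L$. It also gives $f_*\cO=\cO$.

If $n\in C$, then $\cS_L=f^*(\cS_{L/n}\oplus\cO\eps_n)$, and the third row follows from the projection formula. Suppose that $n\notin C$. A local section of $f_*\Sym^p\cS_L\subseteq\cO\otimes\Sym^p\kk^E$ lies in $\Sym^p\iota_1^*\cS_L$, so it does not involve $\eps_n$. It also lies in $\Sym^p\iota_0^*\cS_L$, and hence in $\Sym^p\cS_{L/n}$. The opposite inclusion holds because $f^*\cS_{L/n}\subseteq\cS_L$.

Finally, \eqref{eq:koszul} resolves $\Sym^p\cQ_L$ by bundles without higher direct images. So $\Sym^p\cQ_L$ has none, and $f_*$ preserves the exactness of \eqref{eq:koszul}. This gives $f_*\Sym^p\cQ_L=\Sym^p(\cO^{\oplus E}/f_*\cS_L)$, and the last row follows from the case $p=1$ of the previous paragraph.
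\end{proof}

\section{Questions}\label{sec:ques}

The set $\{0,1\}^E$ in Theorem~\ref{thm:cube} cannot be enlarged to $\{0,1,2\}^E$. Indeed, for the line $L\subseteq\kk^2$ spanned by $(1,1)$, we have $X_E=\PP^1$ and $\cS_L^{\otimes2}\simeq\cO(-2)$. General Schur functors of $\cQ_L$ also have weights outside $\{0,1\}^E$, and we reached the symmetric powers only through the resolution \eqref{eq:koszul}.

\begin{ques}
Which Schur or Weyl functors of $\cQ_L$ admit a finite left resolution by direct sums of bundles that, after twisting by characters of $T$, satisfy the hypothesis of Theorem~\ref{thm:cube}?
\end{ques}

\end{document}
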